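\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\Tr{{\rm Tr}\,}
\def\tr{{\rm tr}\,}
\def\Ric{{\rm Ric}}
\def\la{\langle}
\def\ra{\rangle}
\def\cH{{\cal H}}
\def\cT{{\cal T}}
\def\cW{{\cal W}}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\cN{{\cal N}}
\def\cY{{\cal Y}}

\begin{document}

\title{\bfseries Entanglement for Quantum Hall States\\ beyond the Area Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the filled lowest Landau level on a compact K\"ahler manifold of any dimension, with a nonuniform magnetic field, a nonabelian gauge field and an arbitrary smooth entangling surface. We prove that the von Neumann entropy and all R\'enyi entropies have complete asymptotic expansions at large magnetic field, with local, gauge-invariant coefficients and no constant term. These follow from an expansion, to all orders, of the density of modular energies, which settles a question left open by Charles and Estienne. The first correction to the area law is calculated in closed form. The results determine the role of the generalized Chern-Simons form proposed by Nair: it governs the flow of the modular spectrum, but it does not in general give the leading background dependence of the entropy.
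\end{abstract}

\section{Introduction}

Any attempt to obtain gravitational field equations from entanglement requires knowing how an entropy responds to a change of geometry. The filled lowest Landau level, which also serves as a model of a noncommutative space, is a setting where this can be asked precisely. Nair \cite{Nair} analyzed its modular spectrum for balls in $\mathbb{CP}^k$. He also argued, using an index theorem and perturbation theory, that the leading dependence of the entropy on the gauge field and spin connection is given by the generalized Chern-Simons form $Q$ of the Dolbeault index density. Our aim is to determine this dependence completely.

For a general region, what is known about the entropy is the area law. It was found in symmetric geometries in \cite{RS}; see \cite{Kar} for $\mathbb{CP}^k$ with nonabelian fields. It was proved for compact K\"ahler manifolds by Charles and Estienne \cite{CE}, and for planar Landau Hamiltonians in \cite{LSS}. The entropy has the form $\Tr f(T)$, where $T$ is the Toeplitz operator of the region; the leading term for smooth $f$ in flat space goes back to Oldfield \cite{Old}. Charles and Estienne obtained a complete expansion of $\Tr f(T)$ for \emph{polynomial} $f$, and left even the case of smooth $f$ open. Apredoaei \cite{Apr} has recently extended their results to vector bundles and noncompact symplectic manifolds, again with a complete expansion only for polynomials. For the entropy both papers give one term, with no rate for the error. Further terms are known for counting statistics in rotation-invariant planar models \cite{Cha}, and Grover, Turner and Vishwanath \cite{GTV} have argued on physical grounds that gapped states should have a curvature expansion of the entropy.

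The obstacle is that the entropy function is singular at $0$ and $1$, where almost all eigenvalues of $T$ lie. An expansion to all orders must control eigenvalues smaller than any given inverse power of the magnetic field. We overcome this by showing that, in the perturbation series for the resolvent of $T$, all the small denominators but one are cancelled by Gaussian factors.

This gives three results. The first is a complete expansion of $\Tr f(T)$ for a class of $f$ containing all smooth functions and all entropies. At each order the density of states is a polynomial in a natural spectral variable. The second is an explicit formula for the first two corrections to this density, and hence for the first correction to the area law. The third identifies where the Chern-Simons form occurs, and corrects the proposal of \cite{Nair}.

Section 2 fixes the setting and lists the results we borrow. The expansion is proved in section 3 and its first coefficients are found in section 4. Section 5 treats the entropy and the Chern-Simons form. A discussion follows. Two appendixes contain the construction of a local model and the calculation of two families of examples.

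\section{Observations from K\"ahler quantization}

Let $M$ be a compact complex manifold of complex dimension $k$. Let $L$ be a positive Hermitian holomorphic line bundle and $E$ a Hermitian holomorphic bundle of rank $r$. Their curvatures, multiplied by $i$, are denoted by $\Omega$ and $F$. Lengths and curvatures refer to the K\"ahler metric $\Omega(\cdot,J\cdot)$, with volume form $d\mu=\Omega^k/k!$ and scalar curvature $R$. We write $\Lambda F=\sum_aF(e_a,Je_a)$, where $\{e_a,Je_a\}$ is an orthonormal frame.

The lowest Landau level $\cH_n$ is the space of holomorphic sections of $L^n\otimes E$, and $\Pi$ is the orthogonal projector onto it. This setting also covers a Hermitian metric on $M$ unrelated to the magnetic field. Such a metric enters $\Pi$ only through its volume form, whose ratio to $d\mu$ can be absorbed in the metric of $E$.

Let $D\subset M$ be a domain with smooth boundary $\Sigma$. We denote by $\nu$ the outward unit normal, by $K=\nabla\nu$ the extrinsic curvature, and by $\oint$ integration over $\Sigma$. When $\cH_n$ is filled with fermions, the reduced state in $D$ is determined by
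\begin{equation}
T=\Pi\,1_D\,\Pi ,\qquad 0\le T\le 1\quad\text{on }\cH_n .
\end{equation}
The one-particle modular Hamiltonian is $\log[(1-T)/T]$. The R\'enyi entropies are
\begin{equation}
S_\alpha=\Tr s_\alpha(T),\qquad s_\alpha(\lambda)=\frac{\log[\lambda^\alpha+(1-\lambda)^\alpha]}{1-\alpha},\qquad \alpha>0,
\end{equation}
and the von Neumann entropy corresponds to $s_1=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$; see \cite{Nair,CE}.

We use two standard estimates, valid for large $n$ \cite{MM}:
\begin{equation}
|\Pi(p,p')|\le Cn^ke^{-c\sqrt n\,d(p,p')},\qquad \|(1-\Pi)\sigma\|\le C\|\bar\partial\sigma\| .
\label{known}
\end{equation}
The second holds for every smooth section $\sigma$ and follows from the gap above the lowest Landau level. Both hold on flat $\mathbb C^k$ as well.

In section 5 we also use the first three terms of the density $\tr\Pi(p,p)$; see the introduction of \cite{MM2}. They agree with those of the index density ${\cal I}=[{\rm td}(TM)\,{\rm ch}(L^n\otimes E)]_{2k}$, except for a Laplacian in the third term. In our normalization this gives
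\begin{equation}
\Tr T=\int_D{\cal I}+\frac{n^{k-2}}{(2\pi)^k}\oint\partial_\nu\Big(\frac{rR}{12}+\frac{\tr\Lambda F}{4}\Big)+O(n^{k-3}).
\label{charge}
\end{equation}

\section{The modular spectrum for an arbitrary region}

We put $h=n^{-1/2}$ and
\begin{equation}
\Phi(x)=\frac1{\sqrt\pi}\int_x^\infty e^{-y^2}dy .
\end{equation}
Call a function $f$ on $[0,1]$ \emph{admissible} if $f(0)=f(1)=0$ and, for some $\epsilon_0>0$, the function $g(t)=f(1/(1+e^t))$ is smooth and is $O(e^{-\epsilon_0|t|})$ together with each of its derivatives. Every $s_\alpha$ is admissible, and so is every $f\in C^\infty[0,1]$ vanishing at the endpoints.

\medskip\noindent\emph{Reduction to a resolvent.}
For $w=t+i\theta$ with $0<|\theta|\le1$, define
\begin{equation}
\zeta=\frac1{1+e^w},\qquad f_\zeta(\lambda)=\frac{\lambda(1-\lambda)}{\zeta-\lambda}=\frac{\zeta(1-\zeta)}{\zeta-\lambda}+\lambda+\zeta-1 .
\label{fz}
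\end{equation}
Then $|\zeta|\le1$. Since $|a-be^{i\theta}|\ge(a+b)|\sin(\theta/2)|$ for $a,b\ge0$, we have, for $0\le\lambda\le1$,
\begin{equation}
|\zeta-\lambda|\ge|\sin(\theta/2)|\,\frac{1-\lambda+\lambda e^t}{1+e^t}\ge c\,|\theta|\,\max\{\lambda(1-\lambda),\,e^{-|t|}\}.
\label{sector}
\end{equation}
In particular $\|f_\zeta(T)\|\le C/|\theta|$.

For $\lambda=1/(1+e^{t_0})$, the function $w\mapsto f_\zeta(\lambda)$ has just one pole in the strip $|\theta|\le1$, with principal part $1/(t_0-w)$. Let $\tilde g(w)=\chi(\theta)\sum_{l\le m}g^{(l)}(t)(i\theta)^l/l!$, where $\chi$ is a cutoff supported in $(-1,1)$ and equal to $1$ near $0$. The Cauchy-Pompeiu formula gives
\begin{equation}
f(\lambda)=\frac1\pi\int\partial_{\bar w}\tilde g\;f_\zeta(\lambda)\,dt\,d\theta,\qquad|\partial_{\bar w}\tilde g|\le C_m|\theta|^me^{-\epsilon_0|t|},
\label{HS}
\end{equation}
for all $\lambda\in[0,1]$ and any $m\ge1$. This is the Helffer-Sj\"ostrand formula \cite{DS}, written in terms of the modular energy.

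Let $e_{p,a}\in\cH_n$ be the coherent state such that $\la e_{p,a},\sigma\ra$ is the $a$-th component of $\sigma(p)$ in a unitary frame. Then $\Tr f(T)$ is the integral over $M$ of
\[
\tr f(T)(p,p)=\sum_a\la e_{p,a},f(T)e_{p,a}\ra .
\]
We suppress $a$ from now on. By (\ref{known}), $\|e_p\|\le Cn^{k/2}$, and one of $\|Te_p\|$, $\|(1-T)e_p\|$ is at most $Cn^{k/2}e^{-c\,d(p,\Sigma)/h}$. Hence
\begin{equation}
|\tr f_\zeta(T)(p,p)|\le\frac{Cn^k}{|\theta|}\min\{1,\,e^{|t|-c\,d(p,\Sigma)/h}\}.
\label{crude}
\end{equation}
Using $\min\{1,X\}\le X^\epsilon$ with small $\epsilon$ in (\ref{HS}), we get $|\tr f(T)(p,p)|\le Cn^ke^{-c'd(p,\Sigma)/h}$. Therefore, for a fixed small $\delta$,
\begin{equation}
\Tr f(T)=\oint\cN_q[f]+O(h^\infty),\qquad\cN_q[f]=\int_{-\delta}^{\delta}\tr f(T)(p,p)\,{\cal J}(q,y)\,dy .
\label{Nq}
\end{equation}
Here $q\in\Sigma$, $p=\exp_q(y\nu)$, and $\cal J$ is the Jacobian of these coordinates.

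\medskip\noindent\emph{The local model.}
Near $q$ we represent states by Schwartz functions $u:\mathbb R^k\to\mathbb C^r$ of a variable $\xi$, and we write $x=\xi_1$. Let $\cW$ be the algebra of differential operators in $\xi$ with matrix polynomial coefficients. Let $\gamma_s=\pi^{-k/4}e^{-|\xi-(s,0,\dots,0)|^2/2}$.

In Appendix A we construct linear maps $\iota$ from Schwartz functions to $\cH_n$, and formal series
\begin{equation}
G=1+\sum_{j\ge1}h^jG_j,\qquad\cT=\Phi(x)+\sum_{j\ge1}h^jV_j,\qquad\varepsilon=\sum_{j\ge0}h^j\varepsilon_j .
\label{series}
\end{equation}
Here $G_j\in\cW$ and $V_j\in\Phi'(x)\,\cW$. Each $\varepsilon_j$ is $\gamma_s$ times a vector polynomial in $(s,\xi)$, and $\varepsilon_0$ is $\gamma_s$ times the $a$-th unit vector. Write $[\,\cdot\,]_N$ for the sum of the terms of order less than $N$. For each $N$ there is a Schwartz seminorm $|\cdot|$ such that, uniformly in $q$,
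\begin{align}
\big|\la\iota u,\iota u'\ra-\la u,[G]_Nu'\ra\big|&\le h^N|u|\,|u'|,\label{La}\\
\big\|T\iota u-\iota[\cT]_Nu\big\|&\le h^N|u|,\label{Lb}\\
\big\|(2\pi)^{k/2}h^ke_p-\iota[\varepsilon]_N\big\|&\le Ch^N(1+|s|)^C,\label{Lc}
\end{align}
where $p=\exp_q(hs\nu)$ and $|s|\le\log^2n$.

Assign weight $1$ to $K$ and to each covariant derivative, and weight $2$ to the Riemann tensor and to $F$. The coefficients of $h^j$ in (\ref{series}), and in ${\cal J}(q,hs)$, are universal polynomials of weight $j$ in these data at $q$.

\medskip\noindent\emph{The resolvent of the model.}
Put $\rho(x)=1/(\zeta-\Phi(x))$ and $\eta=\Phi'\rho$. The function $\rho$ can be as large as $e^{|t|}/|\theta|$. However, $|\Phi'|\le C(1+|x|)\,\Phi(1-\Phi)$, so (\ref{sector}) gives a bound on $\eta$ which is \emph{independent of $t$}. We have
\begin{equation}
|\eta|\le\frac{C(1+|x|)}{|\theta|},\qquad\rho'=\eta\rho,\qquad\eta'=\eta^2-2x\eta .
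\label{eta}
\end{equation}
Since $V_j\in\Phi'\cW$, the operator $V_j\rho$ is a finite sum of terms $\eta^lW$, with $l\ge1$ and $W\in\cW$ independent of $\zeta$. By (\ref{eta}) it is continuous on Schwartz functions, with constants $C|\theta|^{-C}$ that do not involve $t$. In the series
\begin{equation}
(\zeta-\cT)^{-1}=\rho\sum_{m\ge0}\Big(\sum_{j\ge1}h^jV_j\,\rho\Big)^m
\label{neumann}
\end{equation}
only the leftmost $\rho$ is not paired with some $V_j$. Thus each Schwartz seminorm of each coefficient of $U=(\zeta-\cT)^{-1}\varepsilon$ is at most
\begin{equation}
\Gamma=Ce^{|t|}\big((1+|s|)/|\theta|\big)^C .
\end{equation}
The constant $C$ depends on the order and the seminorm, but the power of $e^{|t|}$ does not.

By (\ref{La})--(\ref{Lc}), $(\zeta-T)\,\iota[U]_N=(2\pi)^{k/2}h^ke_p+O(h^N\Gamma)$. We apply $f_\zeta(T)$, whose norm is at most $C/|\theta|$, and use (\ref{Lb}) twice more. This gives
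\begin{equation}
(2\pi)^{k/2}h^kf_\zeta(T)e_p=T(1-T)\,\iota[U]_N+O(h^N\Gamma)=\iota[f_\zeta(\cT)\varepsilon]_N+O(h^N\Gamma).
\label{quasi}
\end{equation}

We next determine the form of $f_\zeta(\cT)$. For $j\ge1$, the coefficient of $h^j$ in (\ref{neumann}) is a sum of terms $\rho\eta^lW$ with $l\ge1$. By (\ref{eta}), $\rho^{(l)}$ equals $l!\,\rho\eta^l$ plus polynomial multiples of the $\rho\eta^m$ with $1\le m<l$. So this coefficient can be rewritten as a finite sum $\sum_{l\ge1}\rho^{(l)}W_{jl}$, with $W_{jl}\in\cW$ independent of $\zeta$. This is an algebraic identity, valid for all $\zeta\notin[0,1]$. Its $\zeta^{-2}$ term at infinity says that $V_j=\sum_l\Phi^{(l)}W_{jl}$. The last expression in (\ref{fz}) then gives
\begin{equation}
f_\zeta(\cT)=f_\zeta\circ\Phi+\sum_{j\ge1}h^j\sum_{l\ge1}(f_\zeta\circ\Phi)^{(l)}\,W_{jl}.
\label{fT}
\end{equation}

Now take the inner product of (\ref{quasi}) with $e_p$, using (\ref{La}), (\ref{Lc}) and (\ref{fT}). We do the Gaussian integrals over $\xi_2,\dots,\xi_k$ and integrate by parts in $x$. The result is
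\begin{equation}
\Big(\frac{2\pi}n\Big)^k\tr f_\zeta(T)(p,p)\,{\cal J}(q,hs)=\sum_{j<N}h^j\!\int a_j(q;s,x)\,e^{-(x-s)^2}f_\zeta(\Phi(x))\,dx+O(h^N\Gamma),
\label{diag}
\end{equation}
where the $a_j$ are polynomials in $(s,x)$, independent of $\zeta$, and $a_0=r/\sqrt\pi$. Define
\begin{equation}
p_j(q,x)=\int_{\mathbb R}a_j(q;s,x)\,e^{-(x-s)^2}ds ,
\end{equation}
which is a polynomial in $x$. By (\ref{sector}), $|f_\zeta(\Phi(x))|\le C|\theta|^{-1}\min\{1,e^{|t|-x^2}\}$, so that
\begin{equation}
\int\big|p_j(q,x)f_\zeta(\Phi(x))\big|\,dx\le C(1+|t|)^C/|\theta| .
\label{coef}
\end{equation}

Integrate (\ref{diag}) over $|s|\le\log^2n$. Larger $|s|$ contribute $O(h^\infty e^{|t|}/|\theta|)$, on the left by (\ref{crude}) and on the right by the bound on $f_\zeta\circ\Phi$ just given. The powers of $\log n$ in the remainder are removed by expanding one order further. Thus the error
\[
{\cal E}_N=\Big(\frac{2\pi}n\Big)^k\frac{\cN_q[f_\zeta]}{h}-\sum_{j<N}h^j\int p_j(q,x)f_\zeta(\Phi(x))\,dx
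\]
satisfies, for every $N$,
\begin{equation}
|{\cal E}_N|\le C_Nh^Ne^{|t|}|\theta|^{-C_N}.
\label{E1}
\end{equation}

\medskip\noindent\emph{Removing the factor $e^{|t|}$.}
Fix $N$ and $0<\epsilon<\epsilon_0/2$. If $e^{\epsilon|t|}\le h^{-N-1}$, we use (\ref{E1}) at an order $N'\ge N+(N+1)/\epsilon$, and bound the terms of orders $N,\dots,N'-1$ by (\ref{coef}). If $e^{\epsilon|t|}>h^{-N-1}$, we use only (\ref{crude}) and (\ref{coef}), which give $|{\cal E}_N|\le C[h^{-1}+(1+|t|)^C]/|\theta|$. In both cases
\begin{equation}
|{\cal E}_N|\le Ch^Ne^{2\epsilon|t|}|\theta|^{-C}.
\end{equation}
This can be integrated in (\ref{HS}) with $m\ge C$. Hence, for every admissible $f$ and uniformly in $q$,
\begin{equation}
\cN_q[f]=\Big(\frac n{2\pi}\Big)^kh\,\Big[\sum_{j<N}h^j\int p_j(q,x)f(\Phi(x))\,dx+O(h^N)\Big].
\label{local}
\end{equation}
The left side is intrinsic and determines the $p_j$. They are therefore independent of the coordinates and of the gauge.

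Finally, the formal substitution $(\xi,s,h)\to(-\xi,-s,-h)$ preserves $G$, $\varepsilon$ and $\cal J$, and turns $\cT$ into $1-\cT$ (Appendix A). Since $f_\zeta(1-\lambda)=-f_{1-\zeta}(\lambda)$, it follows that $\int p_jf_\zeta(\Phi)\,dx=(-1)^j\int p_jf_\zeta(1-\Phi)\,dx$. By (\ref{HS}) and $1-\Phi(x)=\Phi(-x)$, the polynomial $p_j$ has the parity of $j$. We have proved:

\begin{quotation}\noindent
{\bf Theorem 1.} There are polynomials $p_j(q,x)$ in $x$, with $p_0=r$ and $p_j(q,-x)=(-1)^jp_j(q,x)$, such that for every admissible $f$ and every $N$,
\[
\Tr f(T)=\frac{n^{k-1/2}}{(2\pi)^k}\Big[\sum_{j<N}n^{-j/2}\oint\int_{\mathbb R}f(\Phi(x))\,p_j(q,x)\,dx+O(n^{-N/2})\Big].
\]
The coefficients of $p_j$ are universal gauge-invariant polynomials of weight $j$ in $K$, the Riemann tensor, $F$ and their covariant derivatives at $q$.
\end{quotation}

\section{The first two curvature corrections}

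We find $p_1$ and $p_2$ by listing the possible invariants and evaluating examples, a method familiar from heat kernel coefficients \cite{Gil}. Put
\begin{equation}
\tau=J\nu,\qquad H=\tr K,\qquad\kappa=\la K\tau,\tau\ra,\qquad F_{\nu\tau}=F(\nu,\tau),
\end{equation}
and let $R_{\nu\tau}$ be the sectional curvature of the plane spanned by $\nu$ and $\tau$. Write $K\tau=\kappa\tau+v$. Decompose the compression of $K$ to $\{\nu,\tau\}^\perp$ as $\cL+\cS$, where $\cL$ commutes and $\cS$ anticommutes with $J$. With $|K|^2=\tr K^2$, we have $|K|^2=\kappa^2+2|v|^2+|\cL|^2+|\cS|^2$.

The value of $p_j$ is unchanged by $U(k-1)$ rotations fixing $\nu$, by $U(r)$ gauge rotations, and by complex conjugation of all the data, since none of these affects $\cN_q[f]$. After averaging, we may assume that the universal polynomial is invariant under the compact group they generate. At weight $1$ the invariants are $\kappa$ and $H$. At weight $2$, the $U(k-1)$-invariants linear in the cubic Taylor coefficients of $\Sigma$ contain $\tau$ an odd number of times, and conjugation excludes them. What remains is spanned by
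\begin{equation}
\kappa^2,\ \ \kappa H,\ \ H^2,\ \ |\cL|^2,\ \ R_{\nu\tau},\ \ R,\ \ \tr F_{\nu\tau},\ \ \tr\Lambda F;\qquad|v|^2,\ \ |\cS|^2,\ \ \Ric_{\nu\nu}.
\label{list}
\end{equation}

One combination integrates to zero. The derivative $\nabla^\Sigma\tau$ is the tangential part of $JK$, so ${\rm div}\,\tau=0$ and $\tr(\nabla^\Sigma\tau)^2=|\cS|^2-|\cL|^2$. The Ricci identity and the Gauss equation then give
\begin{equation}
\cY\equiv{\rm div}(\nabla^\Sigma_\tau\tau)=\Ric_{\nu\nu}-R_{\nu\tau}+\kappa H-|K\tau|^2+|\cS|^2-|\cL|^2 .
\label{Y}
\end{equation}
We use $\cY$ in place of $\Ric_{\nu\nu}$ in the list (\ref{list}). Now define
\begin{align}
{\cal A}&=\frac R4-\frac{\Ric_{\nu\nu}}3+\frac{R_{\nu\tau}}{48}-\frac{H^2+2|K|^2}{24},\label{A}\\
{\cal B}&=\frac{H^2-|K|^2-\kappa H+|K\tau|^2-\Ric_{\nu\nu}}2-\frac{\kappa^2}6+\frac{R_{\nu\tau}}4,\label{B}\\
p_1^*&=r\Big(H-\frac\kappa3\Big)x,\qquad p_2^*=r\Big[{\cal A}+\Big(x^2-\frac5{12}\Big){\cal B}\Big]+\tr\Big(\Lambda F-\frac12F_{\nu\tau}\Big).\label{pstar}
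\end{align}
In Appendix B we show that $p_1=p_1^*$ and $p_2=p_2^*$ in two families of examples with $r=1$. Direct sums extend this to any $r$.

In the first family $v=\cS=\cY=0$. The quantities $\kappa$, $R_{\nu\tau}$, $F_{\nu\tau}$ and the eigenvalues of $\cL$ independently take a dense set of values, and $R$ and $\Lambda F$ can each be changed with the rest held fixed. Hence $p_1=p_1^*$ in general, and the part of $p_2-p_2^*$ formed from the first eight invariants vanishes identically. This finishes the case $k=1$.

In the second family, which exists for $k\ge2$, we have $\cY=0$, while $|v|^2$ and $|\cS|^2$ are proportional to $c^2(1-c^2)$ and $(1-c^2)^2$, with $0<c<1$ arbitrary. These two invariants therefore do not occur either. So $p_2-p_2^*$ is a multiple of $\cY$, and we conclude:

\begin{quotation}\noindent
{\bf Theorem 2.} In every dimension, and for all $M$, $L$, $E$ and $D$ as in section 2, we have $p_1=p_1^*$ and $\oint p_2=\oint p_2^*$, with $p_1^*$, $p_2^*$ given by (\ref{A})--(\ref{pstar}).
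\end{quotation}

The variance of the particle number, $f=\lambda(1-\lambda)$, provides two checks. For this $f$ one has $\int x^2f(\Phi)\,dx=\frac5{12}\int f(\Phi)\,dx$, so $\cal B$ drops out. In flat space the answer is then independent of $J$, as it must be, since $|\Pi(p,p')|^2$ depends only on the distance. For a hemisphere of $\mathbb{CP}^1$, with $R=4$, we get ${\cal A}=3/8$. The exact variance is
\[
\frac{(n+1)^2}\pi\int_0^1(1-u)^n\arcsin\sqrt u\;du=\sqrt{\frac n{4\pi}}\,\Big(1+\frac3{8n}+O(n^{-2})\Big),
\]
in agreement with this.

\section{Background fields and the Chern-Simons form}

Since $s_\alpha(\Phi(x))$ is even, only even $j$ contribute to the entropy. Write $m_l=\int x^ls_\alpha(\Phi(x))\,dx$. Theorems 1 and 2 give:

\begin{quotation}\noindent
{\bf Theorem 3.} For every $\alpha>0$, including $\alpha=1$, the entropy $S_\alpha$ has a complete asymptotic expansion in the powers $n^{k-1/2-j}$, $j=0,1,2,\dots$, whose coefficients are integrals over $\Sigma$ of local gauge-invariant densities. It begins
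\begin{align*}
S_\alpha={}&\frac{n^{k-1/2}}{(2\pi)^k}\,r\,m_0\,{\rm Area}(\Sigma)+\frac{n^{k-3/2}}{(2\pi)^k}\oint\Big[r\,m_0\,{\cal A}+r\Big(m_2-\frac{5m_0}{12}\Big){\cal B}\Big]\\
&+\frac{n^{k-3/2}}{(2\pi)^k}\,m_0\oint\tr\Big(\Lambda F-\frac12F_{\nu\tau}\Big)+O(n^{k-5/2}).
\end{align*}
\end{quotation}

The first term is the area law of \cite{CE,Apr}. There is no constant or logarithmic term, so the topological entanglement entropy vanishes in every dimension and for every smooth region. A $U(r)$-invariant which is linear in $F$ and its derivatives involves only $\tr F$. A traceless field therefore cannot contribute before weight $4$, that is, before order $n^{k-5/2}$. On a Riemann surface, with $r=1$, the correction to the area law reduces to
\begin{equation}
\frac1{2\pi\sqrt n}\oint\Big[-\frac{m_0+3m_2}{18}\,\kappa^2+\frac{7m_0-6m_2}{48}\,R+\frac{m_0}2\,\Lambda F\Big].
\end{equation}

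We now compare two backgrounds in the same topological class, and denote differences by $\delta$. The generalized Chern-Simons form of \cite{Nair} is the transgression form $Q$ with $\delta{\cal I}=dQ$. Each of its terms contains an undifferentiated difference of connections.

Two examples show that the leading term of $\delta S_\alpha$ is not proportional to $\oint Q$ in general. In both we take $r=1$ and multiply the Hermitian metric of $L$ by $e^{-\epsilon u}$, with $u$ smooth and $\epsilon$ small and fixed. The spatial metric and its spin connection are kept fixed, as allowed in section 2. The gauge potential then changes by $n\epsilon\,d^cu$, where $dd^c=i\partial\bar\partial$.

\begin{enumerate}
\item Let $u=y^2$ near $\Sigma$, where $y$ is the signed distance to $\Sigma$. The change of the potential vanishes at every point of $\Sigma$, and so does $Q$. But $\Omega(\nu,\tau)$ is multiplied by $1+\epsilon$ on $\Sigma$, while the other components of $\Omega$ are unchanged there. The area in Theorem 3, and with it the leading term of $S_\alpha$, is multiplied by $\sqrt{1+\epsilon}$.
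\item Let $D=\{|z|<1\}\subset\mathbb{CP}^1$ and $u=\log|z|^2$ near $\Sigma$. Then $\oint Q=n\epsilon$. But all curvatures near $\Sigma$ are unchanged, so Theorem 3 gives $\delta S_\alpha=O(n^{-\infty})$.
\end{enumerate}

Part of the proposal does survive in the geometry considered in \cite{Nair}. Let $\Sigma$ be a geodesic sphere in $\mathbb{CP}^k$, and change the potential of $E$ by $A$, so that $\tr\delta F=d\,\tr A$. For $k\ge2$, let $\vartheta$ be the one-form dual to $\tau$. On $\Sigma$ we have $d\vartheta=(H-\kappa)\,\Omega/(k-1)$, and $(\Lambda F-F_{\nu\tau})$ times the area form equals $F\wedge\vartheta\wedge\Omega^{k-2}/(k-2)!$. Stokes' theorem turns Theorem 3 into
\begin{equation}
\delta S_\alpha=\frac{m_0\,n^{k-3/2}}{(2\pi)^k}\Big[(H-\kappa)\oint\frac{\tr A\wedge\Omega^{k-1}}{(k-1)!}+\frac12\oint\tr\delta F_{\nu\tau}\Big]+O(n^{k-5/2}).
\label{sphere}
\end{equation}
The first integral is, up to normalization, the leading part of $\oint Q$. The second is of the same order and is independent of it. Equation (\ref{sphere}) also holds for $k=1$, where $H=\kappa$ and only the second term is present.

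To see the general role of $Q$, we allow $f$ to have nonzero values at the endpoints. Let $f_0=f-f(0)(1-\lambda)-f(1)\lambda$. Then
\[
\Tr f(T)=f(0)\dim\cH_n+[f(1)-f(0)]\,\Tr T+\Tr f_0(T).
\]
For large $n$ the dimension of $\cH_n$ is the same for both backgrounds. Equation (\ref{charge}) and Theorem 1 now give:

\begin{quotation}\noindent
{\bf Corollary.} If $f_0$ is admissible, then up to $O(n^{k-3})$ the change $\delta\,\Tr f(T)$ equals $[f(1)-f(0)]\oint Q$ plus the change in the integral over $\Sigma$ of a local gauge-invariant density.
\end{quotation}

Thus $\oint Q$ measures the net flow of eigenvalues of $T$ from $0$ to $1$. An entropy has $f(0)=f(1)$, and is insensitive to this flow.

\section{Discussion}

Theorem 1 gives the density of modular energies to all orders, and Theorem 3 gives the dependence of the entropy on the background. Theorem 1 also applies to $f=\log[1+(e^z-1)\lambda]-z\lambda$ with $|{\rm Im}\,z|<\pi$. It therefore gives the complete expansion of the cumulant generating function of the centered particle number in any smooth region.

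For the gravitational program of \cite{Nair}, the functional supplied by the entropy is the area measured by the magnetic field, followed by the curvature terms (\ref{A}) and (\ref{B}). The Chern-Simons functional is supplied by the charge in $D$.

Our proofs require a smooth entangling surface and use holomorphy, so corners and higher Landau levels are not covered. The expansions are asymptotic, and we make no claim about their convergence.

\section*{Appendix A: Construction of the local model}
\def\theequation{A\arabic{equation}}
\setcounter{equation}{0}

We prove (\ref{series})--(\ref{Lc}). The rescaling and the use of peak sections are standard in Bergman kernel theory \cite{Tian,MM}.

Choose K\"ahler normal coordinates $z$ at $q$ and normal holomorphic frames of $L$ and $E$, to as high an order as is needed. This can be done with bounds uniform in $q$. We arrange that $\nu$ points along ${\rm Re}\,z_1$, and put $z=h(X+iY)/\sqrt2$ and $Z=(X,Y)=(X_1,Z')$. The pointwise norm of a section is $e^{-n\varphi}\sigma^\dagger{\sf h}\,\sigma$, where
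\[
n\varphi=\tfrac12|Z|^2+O(h^2|Z|^4),\qquad{\sf h}=1+O(h^2|Z|^2).
\]
The domain is $X_1<\psi(hZ')/h$, where $\psi$ vanishes to second order. In normal coordinates, the Taylor coefficients of $\varphi$, $\sf h$ and $\psi$ are universal polynomials in the curvatures, $K$ and their covariant derivatives. After rescaling, each is accompanied by the power of $h$ equal to its weight.

Represent a section by $\hat\sigma(Z)=h^k\sigma(z)e^{-|Z|^2/4}$. Then
\begin{equation}
|\sigma|^2d\mu=\hat\sigma^\dagger w_h\hat\sigma\,dZ,\qquad w_h=e^{|Z|^2/2-n\varphi}\,{\sf h}\,\det(\varphi_{a\bar b}).
\end{equation}
Let $\ell=h^{-1/4}$. On $|Z|\le8\ell$ we have $w_h=1+O(h)$. More precisely, $w_h=\sum_{j<N}h^jw_j+O(h^N(1+|Z|)^C)$ there, with polynomial $w_j$, and likewise for all derivatives.

The Bargmann transform
\begin{equation}
(Bu)(Z)=(2\pi)^{-k/2}\pi^{-k/4}\int e^{i\xi\cdot Y-iX\cdot Y/2-|X-\xi|^2/2}\,u(\xi)\,d\xi
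\label{Barg}
\end{equation}
is an isometry of $L^2(\mathbb R^k)$ onto the square-integrable functions of the form $e^{-|Z|^2/4}\times$ entire. It maps Schwartz functions continuously to Schwartz functions, and $|\partial^\beta Bv|\le C(1+|Z|)^{|\beta|}\|v\|$ for $v\in L^2$.

Let $\sigma_u$ be the section with $\hat\sigma_u=\chi(Z/\ell)Bu$, where the cutoff $\chi$ equals $1$ on the unit ball and is supported in the ball of radius $2$. Define $\iota u=\Pi\sigma_u$. Since $\bar\partial\sigma_u$ is supported where $|Z|\ge\ell$, (\ref{known}) gives
\begin{equation}
\|\iota u-\sigma_u\|\le h^N|u|
\label{peak}
\end{equation}
for every $N$ and a suitable seminorm. Expanding $w_h$ in $\la\sigma_u,\sigma_{u'}\ra$ proves (\ref{La}), with $G_j=B^*w_jB$.

We prove the other two estimates by duality. Let $\sigma\in\cH_n$ have norm $1$. We claim that there is $v\in L^2$ with $\|v\|\le2$ such that
\begin{equation}
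\hat\sigma-Bv=O(h^\infty)\quad\text{on }|Z|\le2\ell,\text{ with all derivatives, uniformly in }\sigma .
\label{approx}
\end{equation}
Take $Bv$ to be $\hat\sigma$ with the Taylor series of its holomorphic factor truncated at degree $9\ell^2$. Terms of different degrees are orthogonal on every ball about $0$. The squared norm of the term of degree $m$ on $|Z|^2\le2b\ell^2$ is proportional to
\[
I_m(b)=\int_0^{b\ell^2}y^{m+k-1}e^{-y}dy .
\]
For $m\le9\ell^2$ and small $h$, Markov's inequality gives $I_m(\infty)\le2I_m(27)$. Since $\int_{|Z|\le8\ell}|\hat\sigma|^2\le2$, we get $\|v\|\le2$. For $m>9\ell^2$, the substitution $y\to3y$ gives $I_m(9)\ge3^me^{-6\ell^2}I_m(3)\ge e^{3\ell^2}I_m(3)$. The discarded terms thus have norm $O(e^{-\ell^2})$ on $|Z|^2\le6\ell^2$. Cauchy's estimates on balls of radius $1/\ell$ then give (\ref{approx}).

For Schwartz $u$, the product of a component of $\overline{Bv}$ with one of $Bu$ is a Schwartz function, with seminorms bounded by those of $u$. We may therefore Taylor expand both $w_h$ and the upper limit $\psi(hZ')/h$ of the $X_1$ integral, and then remove the cutoff. This gives
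\begin{equation}
\la\sigma,\sigma_u\ra=\la v,[G]_Nu\ra+O(h^N|u|),\qquad\la\sigma,1_D\sigma_u\ra=\la v,[G^D]_Nu\ra+O(h^N|u|).
\label{dual}
\end{equation}
Here $G^D_j=B^*(w_j1_{X_1<0}+d_j)B$, where $d_0=0$ and $d_j$ is a finite sum of polynomials times derivatives of $\delta(X_1)$.

From (\ref{Barg}) we have $(X_a+iY_a)B=B(\xi_a-\partial_a)$. Also, $B^*1_{X_1<0}B$ is multiplication by $\Phi(x)$, and $B^*\delta^{(l)}(X_1)B$ is multiplication by $-\Phi^{(l+1)}(x)$. Write each polynomial in terms of $X\pm iY$, and move the holomorphic factors through $B$ and the antiholomorphic ones through $B^*$. Every derivative of $\Phi$ is a polynomial times $\Phi'$, so we obtain
\[
G_j\in\cW,\qquad G^D_j\in G_j\Phi+\Phi'\cW,\qquad\cW\,\Phi'\,\cW\subset\Phi'\cW .
\]
Hence $\cT=G^{-1}G^D$ has the form (\ref{series}). By (\ref{peak}) and (\ref{dual}), $\la\sigma,T\iota u-\iota[\cT]_Nu\ra=O(h^N|u|)$ uniformly in $\sigma$. This proves (\ref{Lb}).

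The point $p=\exp_q(hs\nu)$ has coordinates $Z_p=(s,0)+O(hs^2)$, with an expansion in $h$ whose coefficients are polynomials in $s$. In a suitable unitary frame, $h^k\la e_p,\sigma\ra$ is a component of $e^{|Z|^2/4-n\varphi/2}\,{\sf h}^{1/2}\hat\sigma$ at $Z_p$. Now $(Bv)(s,0)=(2\pi)^{-k/2}\la\gamma_s,v\ra$, and derivatives of $Bv$ at this point insert polynomials in $(s,\xi)$. By (\ref{approx}) and Taylor's formula,
\[
(2\pi)^{k/2}h^k\la e_p,\sigma\ra=\la[\tilde\varepsilon]_N,v\ra+O(h^N(1+|s|)^C),
\]
where each coefficient of $\tilde\varepsilon$ is a polynomial times $\gamma_s$. Setting $\varepsilon=G^{-1}\tilde\varepsilon$ and using (\ref{dual}) proves (\ref{Lc}).

Lastly, $B$ intertwines $\xi\to-\xi$ with $Z\to-Z$. The substitution $(Z,s,h)\to(-Z,-s,-h)$ preserves $w_h$ and the equation $Z=Z_p$, and it reverses the inequality $X_1<\psi(hZ')/h$. It therefore preserves $G$ and $\varepsilon$ and sends $G^D$ to $G-G^D$. This is the symmetry used in section 3.

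\section*{Appendix B: Direct calculation for two families}
\def\theequation{B\arabic{equation}}
\setcounter{equation}{0}

In both families the invariants (\ref{list}) are constant on $\Sigma$, and the eigenvalues $\lambda_m=\Phi(x_m)$ of $T$ depend monotonically on an integer $m$. To identify $p_1$ and $p_2$ it suffices to take $f\in C_c^\infty(0,1)$, so only bounded $x_m$ matter. We find these up to $O(h^3)$ as a smooth function of $m$ with spacing of order $h$. By Poisson summation, the sum over $m$ can then be replaced by an integral.

\medskip\noindent\emph{Circle-invariant geometries.}
We use Calabi's ansatz \cite{Cal}. Let $M$ be a $\mathbb{CP}^1$-bundle over a product of $k-1$ closed Riemann surfaces. The $a$-th surface has genus $g_a$ and a metric $ds_a^2$ of constant curvature, with area form $\beta_a$ of integral $2\pi$. Take integers $b_a>|j_a|$ and a connection form $\vartheta$ with $d\vartheta=\sum j_a\beta_a$, and set
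\begin{equation}
\Omega=du\wedge\vartheta+\sum_a(b_a+j_au)\beta_a,\qquad ds^2=dy^2+\varrho(y)^2\vartheta^2+\sum_a(b_a+j_au)\,ds_a^2 .
\end{equation}
Here $du=\varrho\,dy$, $|u|\le1$, $u(0)=0$, and $D=\{y<0\}$. The positive function $\varrho$ is arbitrary near $y=0$. For $E$ we take the pullback of a line bundle of curvature $\sum e_a\beta_a$, with its metric multiplied by $e^{-\chi(y)}$, where $\chi'(0)=0$.

The level set of $y$ has area $V(y)=(2\pi)^k\varrho\prod(b_a+j_au)$, with $\kappa=\varrho'/\varrho$ and $H=V'/V$. On $\Sigma$ we have $v=\cS=\cY=0$, and the eigenvalues of $\cL$ are $j_a\varrho/2b_a$. The Ricci form is $\sum2(1-g_a)\beta_a-i\partial\bar\partial\log(\varrho V)$. This and the Riccati equation for $K$ give, at $y=0$,
\begin{align}
&\kappa'=-R_{\nu\tau}-\kappa^2,\qquad H'=-\Ric_{\nu\nu}-|K|^2,\qquad\sum_a\frac{1-g_a}{b_a}=\frac R4-\frac{\Ric_{\nu\nu}}2+\frac{H^2-\kappa^2}4,\nonumber\\
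&F_{\nu\tau}=\frac{\chi''}2,\qquad\Lambda F=\frac{\chi''}2+\sum_a\frac{e_a}{b_a}.
\label{dict}
\end{align}
These formulas show the independence of the invariants claimed in section 4.

Consider the sections with angular momentum $m=nu(y_0)$. By Riemann-Roch, their number is $\prod(nb_a+mj_a+e_a+1-g_a)$. For $y_0=O(h)$ the counting measure is therefore
\begin{equation}
\Big(\frac n{2\pi}\Big)^kV(y_0)\,[1+h^2e_*+O(h^3)]\,dy_0,\qquad e_*=\sum_a\frac{e_a+1-g_a}{b_a}.
\label{count}
\end{equation}
On these sections $T$ is the scalar $\lambda_m$. It is the probability that $y<0$ for the density proportional to $e^{-nI(y)}Ve^{-\chi}dy$, where $I'=2(u-u(y_0))/\varrho$ and $I(y_0)=0$. With $w=y-y_0$, and with $\kappa,\kappa'$ evaluated at $y_0$,
\[
I=w^2-\frac\kappa3w^3+\frac{\kappa^2-2\kappa'}{12}w^4+O(w^5).
\]
Its signed square root is
\[
\sigma=w-\frac\kappa6w^2+\Big(\frac{\kappa^2}{36}-\frac{\kappa'}{12}\Big)w^3+O(w^4).
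\]
In this variable the density is proportional to $\exp[-n\sigma^2+c_1\sigma+c_2\sigma^2+O(\sigma^3)]\,d\sigma$, where
\[
c_1=\frac\kappa3+H-\chi',\qquad c_2=\frac{\kappa^2}{36}+\frac{\kappa'}4+\frac{\kappa(H-\chi')}6+\frac{H'-\chi''}2 .
\]
Laplace's method gives $x_m=\sqrt{n-c_2}\,\big(c_1/2n-\sigma|_{y=0}\big)+O(h^3)$. Putting $y_0=hs$ and expanding all coefficients about $y=0$, we find
\begin{equation}
x=s+h\Big(\frac{\kappa s^2}6+\frac{c_1}2\Big)+h^2\Big[\Big(\frac{\kappa^2}{36}+\frac{\kappa'}{12}\Big)s^3+\frac{c_1'-c_2}2\,s\Big]+O(h^3).
\label{xs}
\end{equation}
By (\ref{count}), up to $O(h^3)$,
\[
1+hp_1+h^2p_2=\frac d{dx}\Big[s+\frac{hHs^2}2+h^2\Big(\frac{H'+H^2}6s^3+e_*s\Big)\Big].
\]
Inverting (\ref{xs}) gives $p_1=(H-\kappa/3)x$ and
\begin{equation}
p_2=\Big(\frac{\kappa^2}{12}-\frac{\kappa'}4-\frac{\kappa H}2+\frac{H'+H^2}2\Big)x^2+\frac{5\kappa^2}{72}-\frac{\kappa'}{24}+\frac{\kappa H}{12}-\frac{H'}4-\frac{H^2}2+\frac{\chi''}4+e_* .
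\end{equation}
By (\ref{dict}), the coefficient of $x^2$ is $\cal B$, and the constant term is
\[
-\frac{5\kappa^2}{36}+\frac{\kappa H}{12}-\frac{H^2-|K|^2}4+\frac{R_{\nu\tau}}{24}+\frac{R-\Ric_{\nu\nu}}4+\Lambda F-\frac{F_{\nu\tau}}2 .
\]
This differs from the constant term of $p_2^*$ by $\cY/8$, which is zero. Hence $p_2=p_2^*$.

\medskip\noindent\emph{Tilted cylinders.}
In flat $\mathbb C^k$, $k\ge2$, let
\[
u_1=X_1,\qquad u_2=cY_1+\sqrt{1-c^2}\,X_2,\qquad D=\{u_1^2+u_2^2<\varrho^2\}.
\]
The proof of (\ref{local}) used only (\ref{known}) and the geometry near $q$, so it applies here, with the same universal polynomials. By scaling we take $n=1$ and let $1/\varrho$ play the role of $h$.

The tensor $K$ has rank one, and its unit eigenvector has inner product $\pm c$ with $\tau$. In units of $1/\varrho$,
\begin{equation}
H=|K|=1,\quad\kappa=|K\tau|^2=c^2,\quad|v|^2=c^2(1-c^2),\quad|\cL|^2=|\cS|^2=\tfrac12(1-c^2)^2 .
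\end{equation}
Thus $\cY=0$, ${\cal A}=-1/8$ and ${\cal B}=-c^4/6$.

The Weyl symbol of a Toeplitz operator is its multiplier convolved with a Gaussian of variance $\frac12$ in each real direction. The quantized $u_1,u_2$ have commutator $\pm ic$. So a multiplier depending only on $|u|^2$ gives a function of the oscillator $\hat u_1^2+\hat u_2^2$, whose levels are $a^2=c(2m+1)$. The multiplier $e^{-s|u|^2}$ has Weyl symbol $(1+s)^{-1}e^{-s|u|^2/(1+s)}$. By Mehler's formula, its eigenvalues are
\begin{equation}
\frac{[1+(1-c)s]^m}{[1+(1+c)s]^{m+1}} .
\label{laplace}
\end{equation}
Hence $\lambda_m$ is the probability that a random variable with Laplace transform (\ref{laplace}) is less than $\varrho^2$.

This variable is the sum of one exponential variable and $m$ independent copies of a mixture of an exponential variable with an atom at $0$. Cram\'er's condition holds, so the Edgeworth expansion applies \cite{Fel}. With $\gamma=(3+c^2)/6$, the cumulants are
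\[
k_1=a^2+1,\quad k_2=2a^2+1+c^2,\quad k_3=12\gamma a^2+O(1),\quad k_4=24(1+c^2)a^2+O(1).
\]
The inverted (Cornish-Fisher) form of the expansion, with $z=-\sqrt2\,x_m$, is
\[
\varrho^2=k_1+\sqrt{k_2}\,z+\frac{k_3(z^2-1)}{6k_2}+\frac{k_4(z^3-3z)}{24k_2^{3/2}}-\frac{k_3^2(2z^3-5z)}{36k_2^{5/2}}+O(a^{-2}).
\]
This reads $\varrho^2=(a-x)^2+U_0+U_1/a+O(a^{-2})$, where
\[
U_0=\frac{c^2x^2}3+\frac{3-c^2}6,\qquad U_1=\gamma^2(4x^3-5x)-(1+c^2)(x^3-x).
\]
Solving for $a^2$, we get
\begin{equation}
a^2=(\varrho+x)^2-U_0-\frac{xU_0+U_1}\varrho+O(\varrho^{-2}),\qquad xU_0+U_1=\frac{c^4x^3}9+\Big(\frac14-\frac{5c^4}{36}\Big)x .
\end{equation}
The kernel $f(T)(p,p)$ is $(2\pi)^{-k}$ times a Gaussian average of the Weyl symbol of $f(T)$. Its integral over the $u$-plane is thus $(2\pi)^{-k}\,2\pi c\sum_mf(\lambda_m)$. After division by the circumference $2\pi\varrho$, the density in (\ref{local}) is
\begin{equation}
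\frac1{2\varrho}\frac{d(a^2)}{dx}=1+\frac1\varrho\Big(1-\frac{c^2}3\Big)x-\frac1{\varrho^2}\Big[\frac18+\frac{c^4}6\Big(x^2-\frac5{12}\Big)\Big]+O(\varrho^{-3}).
\end{equation}
So $p_1=p_1^*$ and $p_2=p_2^*$ in this family as well.

\end{document}
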